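# A short proof of the Huang–Zhao isomorphism theorem for topological vertex operator algebras

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Huang and Zhao [HZ, Theorem 2.10] identify (strong) topological vertex operator algebras of type $k<0$ with algebras over a partial operad $\mathcal T^k$ (respectively $\bar{\mathcal T}^k$). Grading-restricted algebras correspond to meromorphic ones, and locally grading-restricted algebras to weakly meromorphic ones.

**Previous work.** Theirs is the only proof I know. It rests on Huang's book-length equivalence between vertex operator algebras and algebras over the sphere partial operad [H1, Theorem 5.4.5], and on the extension of that theorem and the locally convex completions in [H2]. Bruegmann [B] gives a self-contained version of Huang's equivalence, but without the Virasoro algebra and local coordinates, which are needed here. Gui [G] proves convergence of sewing by differential equations, assuming $C_2$-cofiniteness. The Lian–Zuckerman conjecture, the main application in [HZ], has algebraic treatments [GGT, GTV], but these do not give the isomorphism theorem.

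**What is new.** We give a direct proof that uses no theorem from [HZ], [H1] or [H2]. It needs no semi-infinite forms, determinant lines, formal sewing identities or locally convex completions. There are three steps.

1. Sewing converges because, at central charge zero, the Ward identities and the value on vacuum vectors determine the operation attached to a sphere (§3).
2. One explicit sewing recovers the Virasoro field from the geometry (§4).
3. Modes are contour integrals over extra punctures, so they need no further convergence argument (§§5–6).

The inputs are the basic theory of vertex superalgebras [K], classical complex analysis, and Grauert's base change theorem.

**The statement proved.** The printed theorem needs two corrections. Counterexamples in §7 show that both are necessary.

* The mode $L_0$ in the operad must act as the weight operator. [HZ] imposes the analogous axiom only for the fermion number.
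* In the weakly meromorphic case, the subalgebra generated by the four distinguished vectors need not have finite-dimensional weight spaces. This condition must be dropped on both sides or imposed on both. We prove both versions.

Also, [HZ] defines composition by a rewriting procedure whose existence and uniqueness are asserted rather than proved. Section 5 makes the operad precise, and Remark 8 says how our conventions compare with theirs.

**Borrowed ideas.** The coordinate-change formula and the use of holomorphy in a sewing parameter are due to Huang [H1]. Coordinate-free currents come from [FB], and the formal Ward identity for a sewing series from [TUY]. Section 4 uses a classical Schiffer variation. Section 5 adapts the standard idea of an enveloping operad.

## 2. Definitions and statement

### Algebras

Spaces are complex and bigraded, $V=\bigoplus V_n^m$, by weight $n$ and fermion number $m$. Parity is $m$ mod $2$, and Koszul signs are suppressed. Put $V'=\bigoplus V_n^*$ and $\overline V=\prod V_n$, with projections $\pi_n$. Let $\widehat V\subset\overline V$ consist of the vectors whose weights are bounded below. The *degree* of an operator is its change of weight.

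A *conformal vertex algebra* is a bigraded vertex superalgebra, with $Y(u,x)=\sum u_{(n)}x^{-n-1}$, together with a conformal vector $\omega\in V_2^0$. We write $L_n=\omega_{(n+1)}$. Homomorphisms preserve $\omega$ and both gradings.

Call $V$ *grading-restricted* if its weight spaces are finite-dimensional and vanish for $n\ll0$. Call it *tame* if each vector generates a finite-dimensional space under the $L_n$ with $n>0$. By PBW, this means that each vector generates a grading-restricted Virasoro module.

A *topological vertex operator algebra* (TVOA) is a conformal vertex algebra with vectors $f\in V_1^0$, $q\in V_1^1$, $g\in V_2^{-1}$ such that $f_{(0)}$ is the fermion number operator and
$$L_nq=L_ng=0\quad(n>0),\qquad q_{(0)}^2=0,\qquad q_{(0)}g=\omega .$$
(The fermion number $+1$ of $g$ in [HZ] is a misprint.) A TVOA is:

* *strong* if $g_{(1)}^2=0$;
* *of type $k$* if the subalgebra generated by $\omega,f,q,g$ has weights $\ge k$;
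* *locally grading-restricted* if it is tame and that subalgebra is grading-restricted.

The central charge is zero. Indeed, $L_n=[q_{(0)},g_{(n+1)}]$ commutes with $q_{(0)}$, so $L_2\omega=q_{(0)}L_2g=0$.

Fix $k<0$. Let $\mathcal C$ be the category of tame TVOAs of type $k$, or its subcategory of strong ones. We treat both cases together.

**Lemma 1.** *The category $\mathcal C$ has an initial object $T$, generated by $\omega,f,q,g$. Suppose $V$ is a tame conformal vertex algebra, $\varphi:T\to V$ is a homomorphism, and $\varphi(f)_{(0)}$ is the fermion number operator. Then the images of $f,q,g$ make $V$ an object of $\mathcal C$.*

*Proof.* Take one representative of each isomorphism class of objects generated by the four vectors. All have weights $\ge k$, so their product, formed separately in each bidegree, lies in $\mathcal C$. The subalgebra $T$ generated by its four distinguished vectors is initial.

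For the second claim, only the two operator identities need checking. Put $e=q_{(0)}q\in T$. On $T$ we have $e_{(0)}=2q_{(0)}^2=0$. Skew-symmetry gives $0=e_{(0)}f\equiv-2e$ modulo $L_{-1}T$. Hence $e\in L_{-1}T$, and $2\varphi(q)_{(0)}^2=\varphi(e)_{(0)}=0$ on $V$.

In the strong case write $G_n=g_{(n+1)}$ on $T$, so that $[L_m,G_n]=(m-n)G_{m+n}$. Applying $\operatorname{ad}L_m$ to $[G_0,G_0]=0$ gives $[G_m,G_0]=0$ for all $m$. Applying $\operatorname{ad}L_n$ then gives $[G_m,G_n]=0$. Thus $g_{(n)}g=0$ for $n\ge0$. These vector identities pass to $V$, where the commutator formula gives $\varphi(g)_{(1)}^2=0$. ∎

### Spheres

We recall the sphere partial operad $K$ [H1, HL]. An element of $K(n)$ is a sphere with one outgoing and $n$ ordered incoming punctures, each with a local parameter $x$. We take $x=\infty$ at the outgoing puncture and $x=0$ at the others.

Expressing a global coordinate $z$ in these parameters gives a tuple $Q=(\rho_0;\rho_1,\dots,\rho_n)$ of convergent series
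$$\rho_0=x+b_0+b_1x^{-1}+\cdots,\qquad \rho_j=z_j+a_jx+\cdots,$$
with $a_j\neq0$ and the $z_j$ distinct. The tuple is unique up to a common translation. Normalize by $z_n=0$, or by $b_0=0$ if $n=0$. A function on $K(n)$ is *regular* ("meromorphic" in [HZ]) if it is a polynomial in the coefficients, the $a_j^{-1}$ and the $(z_i-z_j)^{-1}$.

The sewing $Q\circ_iQ'$ exists if, for some $r$, the series $\rho_i$ and $\rho'_0$ extend univalently to neighbourhoods of $|x|\le r$ and $|x|\ge r$ respectively, and the image discs contain no other punctures. One removes the open discs and identifies $\rho_i(x)$ with $\rho_0'(x)$ for $|x|=r$. We use the spheres
$$S_a=(x;ax),\quad I=S_1,\quad P(z)=(x;z+x,x),\quad O_s=(x-s/x)\in K(0),\quad O=O_0 .$$

A *$K$-algebra* is a bigraded space with maps $\nu(Q):V^{\otimes n}\to\overline V$ satisfying the following axioms.

* **(K1)** The maps are permutation-equivariant and preserve fermion number. The map $\nu(S_a)$ is $a^n$ on $V_n$.
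* **(K2)** Whenever $Q\circ_iQ'$ exists,
$$\nu(Q\circ_iQ')=\sum_m\nu(Q)\circ_i\pi_m\nu(Q'),$$
with absolute convergence of every matrix element.
* **(K3)** Each $\langle v',\nu(Q)(v_1,\dots,v_n)\rangle$ is regular. Its pole order along $z_i=z_j$ is bounded in terms of $v_i,v_j$ alone.

In [HZ] these are called weakly meromorphic algebras over $\tilde K^0$.

### The theorem

Write $\mathcal T$ for $\mathcal T^k$, or for $\bar{\mathcal T}^k$ in the strong case. It is constructed in §5. It has a vector space $\mathcal T(Q)$ over each sphere $Q$, it contains $K$, and its fibre over $I$ contains the modes of $T$.

A *weakly meromorphic $\mathcal T$-algebra* is a $K$-algebra with a fibrewise linear, equivariant extension of $\nu$ to $\mathcal T$ that satisfies (K2) and the following two axioms.

* **(F)** The mode $f_{(0)}$ acts as the fermion number operator.
* **(W)** The mode $\omega_{(1)}$ acts as the weight operator.

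It is *meromorphic* if $V$ is grading-restricted. Morphisms are bigraded linear maps commuting with all operations.

**Theorem.** *The category of weakly meromorphic $\mathcal T$-algebras is isomorphic to $\mathcal C$, by functors that are the identity on underlying spaces and maps. Under this isomorphism:*

1. *Meromorphic algebras correspond to grading-restricted (strong) TVOAs of type $k$.*
2. *Algebras in which the homogeneous components of the nullary operations span a grading-restricted space correspond to locally grading-restricted (strong) TVOAs of type $k$.*

## 3. From vertex algebras to spheres

In this section $V$ is a tame conformal vertex algebra of central charge zero.

### Coordinate changes

For $\xi=\sum\xi_nx^{n+1}$ put $L(\xi)=\sum\xi_nL_n$. Set $R(ax)=a^{L_0}$, and set $R(\rho)=e^{L(\xi)}$ when $\rho$ is the time-one flow of $\xi\partial_x$. By the Campbell–Hausdorff formula this gives two representations:

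* the group of series $ax+O(x^2)$ acts on $V$, using $\xi\in x^2\mathbb C[[x]]$ and tameness;
* the group of series $x+b_0+b_1x^{-1}+\cdots$ acts on $\widehat V$, using $\xi\in\mathbb C[[x^{-1}]]$.

Matrix elements are polynomials in the coefficients and $a^{-1}$. Put $\rho_x(\epsilon)=\rho(x+\epsilon)-\rho(x)$, so that $(\rho\circ\tau)_x=\rho_{\tau(x)}\circ\tau_x$.

**Lemma 2.** *For $\rho$ in either group,*
$$R(\rho)Y(u,x)R(\rho)^{-1}=Y\big(R(\rho_x)u,\rho(x)\big).$$
*Matrix elements are read in $\mathbb C((x))$ or $\mathbb C((x^{-1}))$ respectively.*

*Proof.* The formula holds for scalings and is compatible with composition. So let $\rho^s$ be the flow of $\xi$, and put $y=\rho^s(x)$ and $w=R(\rho^s_x)u$. Then
$$\partial_sY(w,y)=\sum_{m\ge-1}\frac{\xi^{(m+1)}(y)}{(m+1)!}\,Y(L_mw,y)=[L(\xi),Y(w,y)].$$
The term $m=-1$ comes from differentiating $y$, and the others from differentiating $w$. The second equality is the commutator formula. Therefore $e^{-sL(\xi)}Y(w,y)e^{sL(\xi)}$, whose coefficients are polynomial in $s$, is constant. ∎

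### The operations

By locality, for large $N_{ij}=N(v_i,v_j)$ the series
$$\prod_{i<j}(z_i-z_j)^{N_{ij}}\;Y(v_1,z_1)\cdots Y(v_n,z_n)\mathbf 1$$
is independent of the order of the fields. Moving each field to the right shows that it has no negative powers. Its weights are therefore bounded below, and each weight component is a polynomial.

Dividing by the prefactor defines the correlation function $\mu(v_1,\dots,v_n;z_1,\dots,z_n)\in\widehat V$. It is symmetric, and translating all the $z_j$ by $c$ applies $e^{cL_{-1}}$ to it. The expansion of $\mu(u,v_1,\dots;z,z_1,\dots)$ at $z=\infty$ is $Y(u,z)\mu(v_1,\dots)$. Its expansion at $z=z_j$ is $\mu(\dots,Y(u,z-z_j)v_j,\dots)$, as one sees by translating $z_j$ to $0$ and putting $u,v_j$ last.

Define
$$\nu_V(Q)(v_1,\dots,v_n)=R(\rho_0)^{-1}\mu\big(R(\rho_1-z_1)v_1,\dots,R(\rho_n-z_n)v_n;\,z_1,\dots,z_n\big).\tag{1}$$
This is translation invariant and satisfies (K1). It satisfies (K3) because $R(\rho_j-z_j)v_j$ stays in a fixed finite-dimensional space.

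### The Ward identity

A *$V$-current* $\sigma$ is given in each local coordinate $x$ by $s^x(x)\,dx$, where $s^x$ is holomorphic with values in a finite-dimensional subspace of $V$. Under $z=\rho(x)$ we require
$$s^z(\rho(x))\,\rho'(x)=R(\rho_x)s^x(x).\tag{2}$$

Add to $Q$ a puncture at a variable point $p$, with parameter $x-x(p)$. Insert $s^x(x(p))$ there and multiply by $dx$. By (1) and (2), this gives a one-form $\nu_V(Q;\sigma)$ independent of the coordinate.

Suppose $\sigma$ is meromorphic at puncture $j$, with expansion $\sum s_nx^n\,dx$ in the parameter there. Put $\sigma^{(j)}=\sum(s_n)_{(n)}$. This acts on the $j$-th input if $j>0$, and on $\widehat V$ if $j=0$.

By Lemma 2 and the expansions of $\mu$, the residue of $\nu_V(Q;\sigma)$ is $\nu_V(Q)\sigma^{(j)}$ at an incoming puncture and $-\sigma^{(0)}\nu_V(Q)$ at the outgoing one. So if $\sigma$ is meromorphic on the sphere with poles only at punctures, the residue theorem gives
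$$\sigma^{(0)}\nu_V(Q)=\sum_{j>0}\nu_V(Q)\,\sigma^{(j)}.\tag{3}$$

### Sewing

**Proposition 3.** *Suppose $Q\circ_iQ'$ exists. For some $\delta>0$, the function $F(t)=\nu_V\big(Q\circ_i(S_t\circ Q')\big)$ is holomorphic on $0<|t|<1+\delta$, and its Laurent series is*
$$C(t)=\sum_mt^m\,\nu_V(Q)\circ_i\pi_m\nu_V(Q').$$
*Taking $t=1$ shows that $(V,\nu_V)$ is a $K$-algebra.*

*Proof.* **Step 1: a global coordinate.** Let $x,y$ be the parameters at the two sewn punctures. Enlarge the discs slightly to $|x|<r''$ and $|y|>r'$, where $r'<r<r''$. Put $\eta=1/y$ and $\Delta=\{|t|<r''/r'\}$. The usual plumbing family $X\to\Delta$ is glued from three pieces:

* the bidisc $|x|<r''$, $|\eta|<1/r'$, on which $t=x\eta$;
* $Q\times\Delta$ with $\{|x|\le r'|t|\}$ removed;
* $Q'\times\Delta$ with $\{|\eta|\le|t|/r''\}$ removed.

The family is proper and flat. Its fibre at $t\ne0$ is $Q\circ_i(S_t\circ Q')$. Its fibre at $0$ consists of two spheres meeting at a node. On every fibre, the functions with at most a simple pole at the outgoing puncture, and no other pole, form a space of dimension two.

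Grauert's theorem [BHPV, Theorem I.8.5] says that if the fibrewise spaces of sections of a line bundle on such a family have constant dimension, then they are the fibres of its direct image, which is a vector bundle. Here the coefficient of the pole maps this bundle onto the trivial line bundle. Since $\Delta$ is a disc, the section $1$ lifts.

We obtain a meromorphic function $z$ on $X$ that is a normalized global coordinate on each smooth fibre. The resulting series $\rho^t_j$ have coefficients holomorphic on all of $\Delta$. The functions $a_j(t)$ and $z_j(t)-z_l(t)$, $j\ne l$, vanish at most at $t=0$.

By (1), $F$ is holomorphic on $\Delta\setminus\{0\}$. For fixed inputs, its pole order at $0$ is bounded independently of the output weight. Thus $F$ and $C$ are both multilinear maps from $V$ to $\widehat V((t))$. We extend them $\mathbb C((t))$-linearly and show that they are equal.

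**Step 2: both satisfy the Ward identity.** Let $\sigma$ be one of the currents
$$\omega\,z\,dz,\qquad u\,\frac{dz}{z-z_j(t)}\quad(u\in V).\tag{4}$$
By (2), its coefficient in another coordinate is a polynomial in $z$, the fibrewise derivatives of $z$, the inverse of the first derivative, and $(z-z_j)^{-1}$. It is therefore meromorphic in each chart of $X$, with poles only along $t=0$ and the punctures. In the bidisc we can write
$$\sigma=\sum_{a,b\ge-N}s_{ab}\,x^a\eta^b\,dx,$$
with all $s_{ab}$ in one finite-dimensional space. On the two sides of the node this becomes
$$\sum t^b\,s_{ab}\,x^{a-b}\,dx\qquad\text{and}\qquad\sum\big(t^{a+1-L_0}s_{ab}\big)\,y^{a-b}\,dy .$$
Hence each coefficient of $\sigma$ in $t$ is a meromorphic current on $Q$, respectively $Q'$, with poles only at punctures. So (3) applies to each coefficient.

The contributions at the two sewn punctures agree, because
$$t^b\,(s_{ab})_{(a-b)}\;t^{L_0}=t^{L_0}\,\big(t^{a+1-L_0}s_{ab}\big)_{(a-b)}.$$
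We may apply this to an output $w$ of $\nu_V(Q')$ and sum over $a,b$. Indeed, each power of $t$ in $\sum_{a,b,m}t^{b+m}(s_{ab})_{(a-b)}\pi_mw$ receives finitely many terms: $b$ and $m$ are bounded below, and for fixed $b,m$ the terms with large $a$ vanish.

Apply (3) on $Q$, move the term at puncture $i$ across $t^{L_0}$, and apply (3) on $Q'$. The result is
$$\sigma^{(0)}C=\sum_{j>0}C\,\sigma^{(j)},$$
summed over the incoming punctures of the sewn sphere. The same identity holds for $F$, by (3) on the smooth fibres. So it holds for $Z=C-F$.

**Step 3: uniqueness.** Consider first $e=Z(\mathbf 1,\dots,\mathbf 1)$. Since the central charge is zero, PBW shows that any nonempty word in the $L_n$ sends $\mathbf 1$ into weights $\ge2$. By (1), both $C(\mathbf 1,\dots,\mathbf 1)$ and $F(\mathbf 1,\dots,\mathbf 1)$ are $\mathbf 1$ plus such terms. So $e$ has only weights $\ge2$.

Take $\sigma=\omega z\,dz$. Every incoming $\sigma^{(j)}$ kills $\mathbf 1$, so $\sigma^{(0)}e=0$. Since $L_n\omega=0$ for $n>0$, the outgoing expansion of $\sigma$ is
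$$\omega\,\frac{\rho_0^t(x)}{(\rho_0^t)'(x)}\,dx=\omega\,(x+O(1))\,dx .$$
Thus $\sigma^{(0)}$ is $L_0$ plus operators of positive degree. Looking at the lowest weight in $e$ gives $e=0$.

Now induct on the number of inputs different from $\mathbf 1$. If $v_j\ne\mathbf 1$, replace it by $\mathbf 1$ and apply the Ward identity for the second current in (4). Every term except the $j$-th vanishes, either by induction or because a holomorphic current kills $\mathbf 1$. So the $j$-th term vanishes too. Its $j$-th input is
$$\sigma^{(j)}\mathbf 1=R(\rho_j^t-z_j)^{-1}u .$$
As $u$ varies, these vectors span $V\otimes\mathbb C((t))$. Hence $Z=0$. ∎

## 4. From spheres to vertex algebras

**Proposition 4.** *Every $K$-algebra $(V,\nu)$ has a unique structure of tame conformal vertex algebra of central charge zero for which $\nu=\nu_V$.*

*Proof.* Sewing with scalings shows that replacing every $\rho_j(x)$ by $a\rho_j(x/a)$ multiplies the degree $d$ part of $\nu$ by $a^d$. Thus:

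> **(H)** The degree $d$ part of $\nu$ is homogeneous of weight $d$, when the coefficient of $x^{n+1}$ in any $\rho_j$ is given weight $-n$.

Let $I_n(s)=(x;x+sx^{n+1})$ for $n\ge-1$, and $I_n(s)=(x-sx^{n+1};x)$ for $n\le-1$. The two definitions agree at $n=-1$. Define
$$\mathbf 1=\nu(O),\quad Y(u,z)v=\nu(P(z))(u,v),\quad \omega=\partial_s\nu(O_s)\big|_{0},\quad L_n=\partial_s\nu(I_n(s))\big|_{0}.$$
Formula (1) forces these definitions, which proves uniqueness. By (H), $\mathbf 1\in V_0$, $\omega\in V_2$, $L_n$ has degree $-n$, and $Y(u,z)v=\sum u_{(n)}v\,z^{-n-1}$ with the usual weights. By (K1), $L_0$ is the weight operator.

**The vertex algebra axioms.** Truncation follows from (K3). The identities
$$P(z)\circ_1O=I,\qquad P(z)\circ_2O=I_{-1}(z),\qquad I_{-1}(s)\circ O=O$$
give the vacuum axiom, the creation axiom, and $L_{-1}\mathbf 1=0$. Differentiating $I_{-1}(s)\circ P(z-s)=P(z)\circ_2I_{-1}(s)$ gives $[L_{-1},Y(u,z)]=\partial_zY(u,z)$.

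By sewing and equivariance, $\langle v',Y(u,z_1)Y(v,z_2)w\rangle$ and the product in the opposite order are expansions of the same rational function
$$\langle v',\nu(x;z_1+x,z_2+x,x)(u,v,w)\rangle .$$
By (K3), a power of $z_1-z_2$ depending only on $u,v$ makes it a Laurent polynomial. This is locality, so $V$ is a vertex superalgebra.

**The Virasoro field.** For small $s$, sew $O_s$ into the first puncture of $P(1)$. The coordinate of $O_s$, shifted by $1$, continues across the seam as
$$\rho(w)=w-\frac{s}{w-1},$$
where $w$ is the coordinate of $P(1)$. So $P(1)\circ_1O_s=(\rho;\rho)$, with $\rho$ expanded at $\infty$ and at $0$:
$$P(1)\circ_1O_s=\Big(x-s\sum_{n\le-2}x^{n+1};\ \ x+s\sum_{n\ge-1}x^{n+1}\Big).$$
A regular function involves only finitely many coefficients. Differentiating at $s=0$ therefore gives $Y(\omega,1)=\sum_nL_n$, that is, $\omega_{(n+1)}=L_n$.

The coordinates $b_1,b_2,\dots$ of $K(0)$ have weights $\ge2$. By (H), the components of $\nu$ of weight $\le1$ are constant on $K(0)$. For $n\ge1$ and small $s,s'$, expand $\pi_{2-n}\nu(I_n(s')\circ O_s)$ by (K2). This is a power series in $s$ whose linear term is $ss'L_n\omega$. Hence $L_n\omega=0$. By the commutator formula, $\omega$ is a conformal vector of central charge zero.

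**Coordinate changes.** For $\rho,\tau=x+O(x^2)$ we have $(x;\rho)\circ(x;\tau)=(x;\rho\circ\tau)$. By (H), $\nu(x;\rho)$ is a formal sum of operators of degrees $\le0$, each a polynomial in a finite jet of $\rho$.

Along the flow of a polynomial $\xi=O(x^2)$, these sums form a one-parameter group with derivative $L(\xi)$, so they equal $e^{sL(\xi)}$. Such flows realize all finite jets. Hence $\nu(x;\rho)=R(\rho)$ degree by degree. The same argument, using $(\rho;x)\circ(\tau;x)=(\tau\circ\rho;x)$, gives $\nu(\rho;x)=R(\rho)^{-1}$ at infinity.

**Tameness.** If $L_{-1}u=0$, then $Y(u,z)$ is constant, and skew-symmetry gives $L_0u=0$. So $L_{-1}$ is injective in nonzero weights.

Fix $v$. For $v'\in V_0^*$ and $\rho=x+O(x^2)$, sewing gives
$$\langle v',\nu(x;z+\rho)v\rangle=\sum_{d\ge0}\frac{z^d}{d!}\,\langle v',L_{-1}^d\,\pi_{-d}R(\rho)v\rangle .$$
By (K3), the degree in $z$ is bounded independently of $\rho$.

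Suppose that for infinitely many $d$ there is a $\rho$ with $\pi_{-d}R(\rho)v\ne0$. Applying $L_{-1}^d$ gives countably many nonzero vectors in $V_0$. Since $\mathbb C$ is uncountable, some $v'$ vanishes on none of them. This contradicts the degree bound.

So the weights of $R(\rho)v$ are bounded below uniformly in $\rho$. Differentiating products of flows gives the same bound for all $L_{n_1}\cdots L_{n_l}v$ with $n_i>0$. Only finitely many such words can then be nonzero, so $V$ is tame.

**Conclusion.** By Proposition 3, $\nu_V$ is a $K$-algebra. It agrees with $\nu$ on $O$, $P(z)$, $(\rho;x)$, and $(x;\rho)$ with $\rho(0)=0$. By sewing, they agree on $(x;z_1+x,\dots,z_n+x)$ when $|z_1|>\dots>|z_n|>0$. By regularity, they agree for all distinct $z_j$. Every sphere is obtained from one of these by sewing on $(\rho_0;x)$ and the $(x;\rho_j-z_j)$. Hence $\nu=\nu_V$. ∎

## 5. The topological vertex partial operad

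A *contour* on a sphere $Q$ is an oriented smooth simple closed curve avoiding the punctures, together with a $T$-current defined near it. A *diagram* is a finite sequence of disjoint contours $(\gamma_1,\sigma_1),\dots,(\gamma_l,\sigma_l)$.

A *test algebra* is a tame conformal vertex algebra $V$ with a homomorphism $\varphi:T\to V$. A diagram acts on it by inserting $l$ extra punctures and integrating:
$$\frac1{(2\pi i)^l}\oint_{\gamma_1}\!\cdots\oint_{\gamma_l}\nu_V(Q;\varphi\sigma_1,\dots,\varphi\sigma_l).\tag{5}$$
For fixed inputs, each weight component of the integrand lies in a finite-dimensional space.

Let $\mathcal T(Q)$ be the span of the diagrams on $Q$, modulo the combinations that act as zero on every test algebra. The empty diagrams give the inclusion of $K$. Write $\nu_V(\alpha)$ for the action (5) of $\alpha\in\mathcal T(Q)$.

The composite $\alpha\circ_i\beta$ exists if the underlying spheres can be sewn, and $\alpha,\beta$ have representatives that miss the two closed sewing discs. It is obtained by sewing the spheres and keeping all the contours.

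**Lemma 5.** *Composition is well defined, and $\nu_V$ satisfies (K2) on $\mathcal T$ for every test algebra $V$.*

*Proof.* Apply Proposition 3 to the integrand of (5), choosing the enlarged discs to miss the contours. The function $z$ on $X$ does not depend on the extra punctures. So the integrand is jointly holomorphic in $t$ and their positions, and its Laurent series in $t$ may be integrated term by term. This gives (K2). The right side of (K2) is independent of the representatives, so the class of the composite is too. ∎

The unit and equivariance laws are immediate. So is associativity when the sewing discs are disjoint from each other and from the contours, which rescaling always achieves. The proof of the theorem does not use associativity.

Let $s=\sum s_nx^n$ converge in some annulus, with coefficients in a finite-dimensional subspace of $T$. Write $\langle s\rangle\in\mathcal T(I)$ for a counterclockwise circle $|x|=\text{const}$ in that annulus carrying $s\,dx$. It acts as $\sum\varphi(s_n)_{(n)}$, so it depends only on the coefficients. In particular $\langle ax^n\rangle$ is the *mode* $a_{(n)}$ referred to in (F) and (W).

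**Lemma 6 (normal form).** *The space $\mathcal T(Q)$ is spanned by elements obtained from $Q$ by successive compositions with elements $\langle s\rangle$. At the inputs one needs only $s=\sum_{n\ge0}s_nx^n$, and at the output only $s=\sum_{n<0}s_nx^n$.*

*Proof.* Given a diagram, choose disjoint parameter discs $B_j$ about the punctures that miss its contours. Call a contour *small* if it is a parameter circle in some $B_j$ and its current has a coefficient holomorphic throughout $B_j$, vanishing at $\infty$ if $j=0$.

Take one of the original curves $\gamma$, carrying $s(z)\,dz$. Cauchy's formula gives $s=s_++s_-$, where $s_+$ is holomorphic on and inside $\gamma$, and $s_-$ is holomorphic on and outside $\gamma$ and vanishes at $\infty$. Evaluate the $\gamma$-integral in (5) by residues, inside for $s_+$ and outside for $s_-$. There are two kinds of terms.

* A residue at a puncture replaces $\gamma$ by a small contour, closer to that puncture than all the others.
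* A residue at the integration point $w$ of another contour deletes $\gamma$. It replaces that contour's coefficient $\tilde s(w)$ by $\operatorname{Res}_\epsilon Y(s_\pm(w+\epsilon),\epsilon)\,\tilde s(w)$.

The new currents are computed in $T$, so they do not depend on the test algebra. Small contours stay small, because each $B_j$ lies on one side of $\gamma$. Repeating the step removes all the original curves.

Finally, composing with $\langle s\rangle$ at a puncture adds a circle closer to it than all existing ones. Such a composite always exists, because the circle representing $\langle s\rangle$ can be moved arbitrarily close to that puncture. By Cauchy's theorem, these compositions produce every diagram of small contours. ∎

For $a\in T$, let $[a]\in\mathcal T(O)$ be a counterclockwise circle $|x|=\text{const}$ carrying $a\,dx/x$. It acts as the vector $\varphi(a)$.

**Lemma 7.** *For $a\in T_h$, $b\in T$, a Laurent series $\chi$ convergent in an annulus, and $\rho=x+O(x^2)$,*
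$$S_{1/2}\circ(\langle a\chi(x)\rangle\circ S_2)=2^{1-h}\langle a\chi(2x)\rangle,\tag{6}$$
$$[\mathbf 1]=O,\qquad\langle ax^n\rangle\circ[b]=[a_{(n)}b],\tag{7}$$
$$P(1)\circ_1[a]=\Big\langle a\sum_{n<0}x^n\Big\rangle+\Big\langle a\sum_{n\ge0}x^n\Big\rangle,\tag{8}$$
$$(x;\rho)\circ[\omega]=[\omega].\tag{9}$$

*Proof.* The composites exist because scalings can be sewn at any radius and the circle representing $[a]$ can be arbitrarily small. In each identity the two sides lie over the same sphere. By Lemma 5 they act equally on every test algebra. For example, both sides of (8) act as $Y(\varphi(a),1)$. ∎

**Remark 8 (comparison with [HZ]).** By Lemma 6, the operations are sums of expressions
$$u_0\,\nu(Q)\,(u_1\otimes\dots\otimes u_n),$$
with creation operators in $u_0$ and annihilation operators in the other $u_j$. Composition is contraction, followed by rewriting in this form. This is the description in [HZ, §§3.4, 4.2]. We have fixed two conventions.

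* We identify expressions that agree on all test algebras, whereas [HZ] computes in $T$ itself. The reconstruction in §6 uses only the explicit relations of Lemmas 6 and 7, so it also applies to any finer identification in which they hold.
* Our $u_j$ are products of analytically convergent sums of modes. [HZ] also admits infinite sums selected by a locally convex completion. I do not prove that those further sums can be composed. They act term by term in [HZ], so their action is determined by that of the modes. The theorem therefore remains true if they are adjoined with termwise action and with any composition laws valid in all test algebras.

## 6. Proof of the theorem

An object $V$ of $\mathcal C$ is a test algebra through the unique morphism $T\to V$. By Lemma 5, $(V,\nu_V)$ is a weakly meromorphic $\mathcal T$-algebra; (F) and (W) are immediate. The operations of $O$, $P(z)$ and the $[a]$ recover $\mathbf 1$, $Y$ and $\omega,f,q,g$.

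Conversely, let $(V,\nu)$ be a weakly meromorphic $\mathcal T$-algebra. By Proposition 4, $V$ is a tame conformal vertex algebra of central charge zero, with conformal vector $\omega_V$, and $\nu=\nu_V$ on $K$.

**Sums of modes act term by term.** Fix $a\in T_h$. Let $E_n(\chi)$ be the degree $h-n-1$ part of $\nu\langle a\chi\rangle$. By (6),
$$E_n(\chi(2x))=2^nE_n(\chi(x)).$$
Suppose $\psi=\sum\psi_mx^m$ converges in an annulus and $\psi_n=0$. Then
$$\chi=\sum_{m\ne n}\frac{\psi_m\,x^m}{2^m-2^n}$$
converges there too, and $\psi(x)=\chi(2x)-2^n\chi(x)$. So $E_n(\psi)=0$. Writing $E(a,n)=E_n(x^n)$, we obtain for every $\psi$
$$\nu\langle a\psi\rangle=\sum_n\psi_nE(a,n).\tag{10}$$

**The homomorphism.** Put $\varphi(a)=\nu[a]$. By (7), $\varphi(\mathbf 1)=\mathbf 1$ and $\varphi(a)=E(a,-1)\mathbf 1\in V_h$. By (8) and (10), $Y(\varphi(a),1)=\sum_nE(a,n)$. Comparing degrees gives
$$\varphi(a)_{(n)}=E(a,n).\tag{11}$$
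Now (7) says that $\varphi(a)_{(n)}\varphi(b)=\varphi(a_{(n)}b)$. By (F), $\varphi(f)_{(0)}$ is the fermion number operator, so $\varphi$ preserves fermion number.

It remains to show that $e=\omega_V-\varphi(\omega)$ is zero. Axiom (W) gives $e_{(1)}=0$. Differentiating (9) along flows gives $L_n\varphi(\omega)=0$, hence $L_ne=0$, for $n>0$. Skew-symmetry then yields
$$0=e_{(1)}\omega_V=L_0e=2e .$$
By Lemma 1, $V$ is an object of $\mathcal C$.

**The constructions are inverse.** By (10) and (11), $\nu$ and $\nu_V$ agree on every $\langle s\rangle$. They also agree on $K$, so Lemma 6 gives $\nu=\nu_V$. Together with the first paragraph, this gives a bijection on objects.

A TVOA homomorphism commutes with (1) and (5). Conversely, a map commuting with the operations of $O$, $P(z)$ and the $[a]$ is a TVOA homomorphism. So the categories are isomorphic.

Assertion 1 follows because grading-restricted algebras are tame. For assertion 2, formula (5) shows that the components of the nullary operations lie in $\varphi(T)$, and the elements $[a]$ show that they span it. This is the subalgebra generated by $\omega,f,q,g$. ∎

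## 7. Why the two corrections are necessary

**Axiom (W).** The space $\mathbb C$, with $\omega=f=q=g=0$, is a strong TVOA of type $k$. Let $\varepsilon(\alpha)$ be the scalar by which $\alpha\in\mathcal T(Q)$ acts on it. Let $W$ be the universal Virasoro vertex operator algebra of central charge zero, placed in fermion number $0$. Then
$$\nu(\alpha)=\varepsilon(\alpha)\,\nu_W(Q)$$
satisfies every axiom of a meromorphic algebra except (W). In particular it satisfies the definition in [HZ, §4.2].

But a TVOA concentrated in fermion number $0$ has $g=0$, hence $\omega=0$ and $L_0=0$. Since $W_2\neq0$, no TVOA has underlying bigraded space $W$. This example uses only that $\mathbb C$ is an algebra and that composition in $\mathcal T$ covers sewing in $K$. It is therefore independent of the conventions in Remark 8.

**The finiteness condition.** [HZ, Proposition 4.7] asserts that the universal algebra $T$ is grading-restricted. That would make the condition in assertion 2 automatic, but it is false.

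For every $c\in\mathbb C$, twisting the universal $N=2$ vertex superalgebra of central charge $c$ gives a strong grading-restricted TVOA with nonnegative weights [EY]. In it, $f_{(1)}f=(c/3)\mathbf 1$. Put $d=f_{(1)}f\in T_0$. The vector $(d_{(-1)})^n\mathbf 1$ maps to $(c/3)^n\mathbf 1$ for every $c$. These vectors are therefore linearly independent, and $\dim T_0=\infty$.

So $T$ is a weakly meromorphic algebra that is not locally grading-restricted. The same argument shows that the locally grading-restricted (strong) TVOAs of type $k$ have no initial object. Their category is thus not even equivalent to the category of all weakly meromorphic $\mathcal T$-algebras.
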